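\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}

\title{Superposition of minimal Darboux transformations via harmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the superposition principle of Takeshita and Yasumoto for minimal Darboux transformations. The common transform differs from the seed by a constant multiple of the inverse of the difference of the two transformed normals. This vector is the real part of a meromorphic map, so the common transform is harmonic, and hence minimal. The derivative of the same formula gives the Gauss map, and its poles give the new ends. We recover the planar ends of multiplicities 1 and 3, and obtain every higher odd multiplicity over umbilics of the seed. For the catenoid, the ends are counted by the degree of one polynomial.
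\end{abstract}

\section{Introduction}
The Darboux transformation produces new isothermic surfaces from a given one by solving a Riccati equation with a real parameter. Bianchi~\cite{Bianchi} found that two transforms $f_1,f_2$ of a seed $f$, with distinct parameters $t_1,t_2$, have a common transform $f_{12}$ given by an algebraic formula; see also~\cite{HJ,HP}. When the seed is minimal, some of its Darboux transforms are minimal as well. Corro, Ferreira and Tenenblat~\cite{CFT} used these to add planar ends to classical surfaces. Mart\'inez, Roitman and Tenenblat~\cite{MRT}, and later Hertrich-Jeromin and Honda~\cite{HH}, described them in terms of Weierstrass data.

Takeshita and Yasumoto~\cite{TY} recently proved that $f_{12}$ is minimal whenever $f,f_1,f_2$ are, computed its Gauss map, and classified its ends over the non-umbilic points of the seed. Their proof passes to the Christoffel duals of the four surfaces, within a four-dimensional permutability diagram. By a second permutability theorem~\cite[Theorem~2.20]{Burstall}, the duals have a real cross ratio and are therefore concircular. Three of them are generically distinct points of the unit sphere, so the fourth lies on the sphere too, and Christoffel's characterization of minimal surfaces applies. The ends are then found by computing the branch orders of the Gauss map, excluding residues, and integrating the Weierstrass representation. Minimality also follows from the gauge-theoretic permutability theorem of Burstall and Santos~\cite[Theorem~3.6]{BSa} for polynomial conserved quantities; see also Cho, Pember and Rossman~\cite{CPR}.

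Here we work with the surface $f_{12}$ itself. If $g_1,g_2$ are the Gauss maps of $f_1,f_2$, then the formula defining $f_{12}$ can be rewritten as
\begin{equation}\label{eq:intro}
f_{12}=f+\Bigl(\frac1{t_1}-\frac1{t_2}\Bigr)
\Re\frac{\bigl(1-g_1g_2,\ \ii(1+g_1g_2),\ g_1+g_2\bigr)}{2(g_2-g_1)}.
\end{equation}
Thus $f_{12}$ is harmonic. Being a Darboux transform, it is also conformal, and so it is minimal (Theorem~\ref{thm:minimal}). This argument needs no second permutability theorem, no cross ratios and no flat connections. One differentiation of~\eqref{eq:intro} gives the Gauss map (Proposition~\ref{prop:data}). Since~\eqref{eq:intro} is already integrated, the ends are its poles, and the multiplicity of an end is the order of contact of $g_1$ and $g_2$ (Theorem~\ref{thm:ends}). This remains true at umbilics of the seed, which are excluded in~\cite{TY}.

Both ingredients of~\eqref{eq:intro} are familiar in discrete differential geometry. One is the relation between the diagonals of dual quadrilaterals; see Bobenko and Suris~\cite{BSu}. The other is the elementary identity behind the edge formula in the discrete Weierstrass representation of Bobenko and Pinkall~\cite{BP}. We prove both below. Our observation is that the edge formula can be applied to a \emph{diagonal}, where it involves only the known functions $g_1,g_2$. Takeshita and Yasumoto~\cite[Remark~3.4]{TY} also mention a proof of minimality based on the representation of~\cite{BP}. It belongs to a separate work of theirs, which we have not seen.

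The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:super} proves the superposition principle and classifies the ends. It closes with a short derivation of the four-dimensional diagram, on which nothing else depends. Section~\ref{sec:examples} treats the Enneper surfaces and the catenoid.

\section{Preliminaries}\label{sec:prelim}
In this section, we recall the description of a single minimal Darboux transformation and the definition of the common transform. Our normalizations are those of~\cite{TY}, but we label transforms by subscripts. We regard $\mathbb R^3$ as the space of imaginary quaternions, so that $x^{-1}=-x/|x|^2$. To separate horizontal and vertical parts, we also write $(x_1,x_2,x_3)$ as $(x_1+\ii x_2,x_3)\in\mathbb C\times\mathbb R$.

\subsection{Minimal surfaces and their Darboux transformations}
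Let $f$ be an isothermic surface with conformal curvature line coordinate $z=u+\ii v$. A \emph{Christoffel transform} $f^*$ is defined by $f^*_u=(f_u)^{-1}$ and $f^*_v=-(f_v)^{-1}$. A \emph{Darboux transform} $\hat f=D_t(f)$, with $t\in\mathbb R\setminus\{0\}$, is a solution of
\[
d\hat f=t(\hat f-f)\,df^*(\hat f-f),\qquad \hat f\ne f.
\]
Taking norms shows that $z$ is a conformal coordinate for $\hat f$.

Now let $f:\Sigma\to\mathbb R^3$ be a nonplanar conformal minimal immersion of a connected Riemann surface. Put
\[
\Phi(a)=\frac12\bigl(1-a^2,\ \ii(1+a^2),\ 2a\bigr),\qquad
n(a)=\frac{(2a,\ |a|^2-1)}{1+|a|^2}.
\]
In terms of the Weierstrass data $(g,\eta)$, the differential, unit normal and line element of $f$ are
\[
df=\Re\bigl(\Phi(g)\eta\bigr),\qquad \nu=n(g),\qquad ds=\tfrac12(1+|g|^2)|\eta|,
\]
where $\Phi(g)\eta$ is holomorphic and nowhere zero. The Hopf differential is $-\frac12\eta\,dg$, and its zeros, the umbilics, are the branch points of $g$. Darboux parameters refer to a coordinate with $dz^2=-\eta\,dg$, for which $f^*=\nu$. If $\hat f=D_t(f)$ is minimal too, then $(f,\hat f)$ is called a \emph{minimal Darboux pair}.

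\begin{proposition}[{\cite[Corollary~3.4]{MRT}, \cite[Corollaries~3.1 and~3.3]{HH}}]\label{prop:single}
A minimal Darboux pair $(f,\hat f)$ with parameter $t$ satisfies
\begin{gather}
d\hat g=-t(\hat g-g)^2\eta,\qquad \hat\eta\,d\hat g=\eta\,dg,\label{eq:riccati}\\
(\hat f-f)^{-1}=t(\hat\nu-\nu).\label{eq:edge}
\end{gather}
Conversely, each meromorphic solution $\hat g$ of the first equation defines such a pair by~\eqref{eq:edge}, away from the points where $\hat g=g$.
\end{proposition}

A simultaneous rotation preserves minimal Darboux pairs and their parameters. We use rotations to normalize the values of Gauss maps at a point.

\subsection{Permutability of Darboux transformations}
The surface to be studied is defined by the following classical result.

\begin{proposition}[Bianchi permutability~\cite{Bianchi,HP}]\label{prop:bianchi}
Let $f$ be isothermic and let $f_i=D_{t_i}(f)$, $i=1,2$, with $t_1\ne t_2$. Wherever $f_1\ne f_2$ and the right-hand side is nonzero, the formula
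\begin{equation}\label{eq:bianchi}
(f_{12}-f)^{-1}=\frac{t_2(f_1-f)^{-1}-t_1(f_2-f)^{-1}}{t_2-t_1}
\end{equation}
defines a surface with $f_{12}=D_{t_2}(f_1)=D_{t_1}(f_2)$.
\end{proposition}

We call $f_{12}$ the \emph{common transform} and, as in~\cite{TY}, we call $(f,f_1,f_{12},f_2)$ a \emph{Darboux square}.

\section{Superposition principle via harmonicity}\label{sec:super}
In this section, we prove~\eqref{eq:intro} and read off its consequences. Let $(f,f_i)$, $i=1,2$, be minimal Darboux pairs with distinct nonzero real parameters $t_i$ of any signs. Their Gauss maps $g_i$ are taken to be meromorphic on $\Sigma$. We write $\nu_i=n(g_i)$ and
\[
\delta=t_2-t_1,\qquad c=\frac1{t_1}-\frac1{t_2}=\frac{\delta}{t_1t_2},\qquad
Z=\{p\in\Sigma: g_1(p)=g_2(p)\text{ in }\mathbb{CP}^1\}.
\]
The set $Z$ is discrete, since $g_1\equiv g_2$ in~\eqref{eq:riccati} would give $g_1\equiv g$ and then $dg\equiv0$.

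\begin{lemma}[cf.~\cite{BP}]\label{lem:chord}
For distinct $a,b\in\mathbb C$,
\[
\bigl(n(a)-n(b)\bigr)^{-1}=\Re E(a,b),\qquad
E(a,b):=\frac{\bigl(1-ab,\ \ii(1+ab),\ a+b\bigr)}{2(b-a)}.
\]
\end{lemma}
\begin{proof}
With $L=(1+|a|^2)(1+|b|^2)$, we have
\[
n(a)-n(b)=\frac2L\bigl(a-b-ab(\bar a-\bar b),\ |a|^2-|b|^2\bigr),\qquad
|n(a)-n(b)|^2=\frac{4|a-b|^2}{L}.
\]
Therefore
\begin{equation}\label{eq:chord}
\bigl(n(a)-n(b)\bigr)^{-1}
=\frac12\Bigl(\frac1{\bar b-\bar a}-\frac{ab}{b-a},\ \Re\frac{a+b}{b-a}\Bigr),
\end{equation}
which is $\Re E(a,b)$ written in $\mathbb C\times\mathbb R$.
\end{proof}

The superposition principle~\cite[Theorem~3.3]{TY} follows at once.

\begin{theorem}\label{thm:minimal}
The common transform is
\begin{equation}\label{eq:main}
f_{12}=f+c\,(\nu_1-\nu_2)^{-1}=f+c\Re E(g_1,g_2).
\end{equation}
It is minimal on its regular set, so that $(f_1,f_{12})$ and $(f_2,f_{12})$ are minimal Darboux pairs.
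\end{theorem}
\begin{proof}
By~\eqref{eq:edge}, the right-hand side of~\eqref{eq:bianchi} equals $t_1t_2(\nu_1-\nu_2)/\delta$. Together with Lemma~\ref{lem:chord}, this gives~\eqref{eq:main}. Since $f$ is harmonic and $E(g_1,g_2)$ is meromorphic, $f_{12}$ is harmonic. It is conformal because it is a Darboux transform, and hence it is minimal.
\end{proof}

From now on, we regard $f_{12}$ as the single-valued smooth map on all of $\Sigma\setminus Z$ given by the first expression in~\eqref{eq:main}. Its derivative yields the formulas~\cite[(3.3), (3.4)]{TY} for the Gauss map.

\begin{proposition}\label{prop:data}
Put $w_i=g_i-g$ and $\Delta=t_2w_2-t_1w_1$. Then $\Delta\not\equiv0$, and the Weierstrass data of $f_{12}$ satisfy
\begin{equation}\label{eq:data}
g_{12}=g+\frac{\delta w_1w_2}{\Delta},\qquad
\eta_{12}=\frac{\Delta^2\,\eta}{t_1t_2(g_1-g_2)^2},\qquad
dg_{12}=t_1t_2\frac{(g_1-g_2)^2}{\Delta^2}\,dg.
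\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:riccati}, $dg_i=-t_iw_i^2\eta$. Hence $d\Delta=-\Delta(t_1w_1+t_2w_2)\eta-\delta\,dg$, which excludes $\Delta\equiv0$. Since $\partial_aE=\Phi(b)/(a-b)^2$ and $\partial_bE=-\Phi(a)/(a-b)^2$, differentiating~\eqref{eq:main} gives
\[
df_{12}=\Re\left(
\frac{t_1t_2(w_1-w_2)^2\Phi(g)+\delta t_2w_2^2\Phi(g_1)-\delta t_1w_1^2\Phi(g_2)}
{t_1t_2(w_1-w_2)^2}\,\eta\right).
\]
Every polynomial $P$ of degree at most $2$ satisfies
\[
t_1t_2(w_1-w_2)^2P(0)+\delta t_2w_2^2P(w_1)-\delta t_1w_1^2P(w_2)
=\Delta^2P\Bigl(\frac{\delta w_1w_2}{\Delta}\Bigr),
\]
because for $P=1,x,x^2$ both sides are $\Delta^2$, $\delta w_1w_2\Delta$ and $\delta^2w_1^2w_2^2$, respectively. Taking $P(x)=\Phi(g+x)$, we obtain $df_{12}=\Re(\Phi(g_{12})\eta_{12})$ with the stated $g_{12}$ and $\eta_{12}$. The last formula follows from $\eta_{12}\,dg_{12}=\eta_1\,dg_1=\eta\,dg$, which holds by Theorem~\ref{thm:minimal} and~\eqref{eq:riccati}.
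\end{proof}

\begin{remark}[The role of Bianchi's theorem]
The proof of $df_{12}=\Re(\Phi(g_{12})\eta_{12})$ uses only~\eqref{eq:main} and the Riccati equations for $g_1,g_2$, and it shows again that $f_{12}$ is conformal. Thus the minimality of the map defined by~\eqref{eq:bianchi} does not depend on any permutability theorem.
\end{remark}

\begin{remark}[A variant without Lemma~\ref{lem:chord}]
By~\cite[Lemma~3.2]{HH}, any Darboux transform $\hat f=D_t(f)$ of a minimal surface has mean curvature given by $\hat H|\hat f-f|^2=2\langle\hat f-f,\nu\rangle-1/t$. For distinct unit vectors $x,y$ we have $2\langle(x-y)^{-1},x\rangle=-1$. So~\eqref{eq:edge} and the first equality in~\eqref{eq:main} give $2\langle f_{12}-f_1,\nu_1\rangle=-c+1/t_1=1/t_2$, which also shows that $f_{12}=D_{t_2}(f_1)$ is minimal.
\end{remark}

\subsection{Ends of the common transform}
We next examine the poles of~\eqref{eq:main}. For $p\in Z$, let $k\ge0$ be the multiplicity with which $g$ takes the value $g_1(p)=g_2(p)$ at $p$. Thus $k=0$ if this value differs from $g(p)$, and $k=1$ if the three values agree and $p$ is not an umbilic.

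\begin{theorem}\label{thm:ends}
The common transform has the following properties.
\begin{enumerate}
\item[(i)] It is a minimal immersion on $\Sigma\setminus Z$.
\item[(ii)] At $p\in Z$, it has a complete planar end whose multiplicity is the order of contact of $g_1$ and $g_2$, namely $2k+1$. The end is embedded exactly when $k=0$, and $\Phi(g_{12})\eta_{12}$ has no residue at $p$.
\item[(iii)] Suppose that $p$ is not an umbilic of $f$. Then $g_{12}$ is unbranched at $p$ if $p\notin Z$. If $p\in Z$, its branch order is $2$ for $k=0$ and $4$ for $k=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Rotate so that $g,g_1,g_2$ are finite at a given point $p\notin Z$. Then $\eta(p)\ne0$ and $w_1(p)\ne w_2(p)$. By~\eqref{eq:data},
\[
ds_{12}=\frac{|\Delta|^2+|g\Delta+\delta w_1w_2|^2}{2|t_1t_2|\,|w_1-w_2|^2}\,|\eta|.
\]
The numerator vanishes only if $\Delta=w_1w_2=0$, that is, only if $w_1=w_2=0$. Hence it is nonzero at $p$.

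(ii) Rotate so that $g_1(p)=g_2(p)=0$. Since $f$ is an immersion, the form $g^2\eta$ has order exactly $2k$ at $p$, also when $g(p)=\infty$. Moreover, $g_i/g$ vanishes at $p$. This is clear if $k=0$. If $k\ge1$ and $g_i$ has order $\ell$, then~\eqref{eq:riccati} gives $\ell-1\ge2\min(\ell,k)$, so $\ell>k$. In a coordinate $\xi$ centered at $p$, the equation $dg_i=-t_i(1-g_i/g)^2g^2\eta$ therefore gives
\[
g_i=t_i\beta\xi^m\bigl(1+O(\xi)\bigr),\qquad m=2k+1,
\]
with $\beta\ne0$ independent of $i$. Thus $g_2-g_1$ has order exactly $m$, and the quotients of $g_1g_2$ and $g_1+g_2$ by $g_2-g_1$ are holomorphic at $p$. Change $\xi$ so that $2(g_2-g_1)=c\,\xi^m$. Then~\eqref{eq:chord} and~\eqref{eq:main} become
\[
f_{12}=(\bar\xi^{-m},0)+(\text{a harmonic map that is smooth at }p).
\]
The height converges, the horizontal part winds $m$ times, and $ds_{12}\asymp|\xi|^{-m-1}|d\xi|$. This is a complete planar end of multiplicity $m$, and such an end is embedded exactly when $m=1$~\cite{JM}. The form $\Phi(g_{12})\eta_{12}=\Phi(g)\eta+c\,d\bigl(E(g_1,g_2)\bigr)$ is the sum of a holomorphic form and an exact form, so it has no residue.

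(iii) We have $ds_{12}\cdot2|dg_{12}|/(1+|g_{12}|^2)=|\eta_{12}\,dg_{12}|=|\eta\,dg|$, which is nonzero at $p$. Hence the spherical derivative of $g_{12}$ is nonzero in the situation of~(i), and vanishes to order $m+1=2k+2$ in that of~(ii).
\end{proof}

\begin{remark}[Comparison with~\cite{TY,MRT}]
At non-umbilic points, Theorem~\ref{thm:ends} gives Corollary~3.8, Proposition~3.9 and Corollary~3.11 of~\cite{TY}. The orders $1$ and $3$ of $g_1-g_2$ are computed there too, as a step towards the branch orders of $g_{12}$. Formula~\eqref{eq:main} turns them directly into multiplicities. The cases $k\ge2$ are analogous to the non-embedded ends that a single transformation can create at an umbilic~\cite[Theorem~3.6]{MRT}.
\end{remark}

\subsection{Recovering the four-dimensional permutability diagram}
The substitution that gave~\eqref{eq:main} also proves~\cite[Theorem~3.2]{TY}. In this subsection, $f$ is any isothermic surface, and we work where the vectors being inverted are nonzero. We use two standard facts from~\cite{HJ}.
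\begin{enumerate}
\item[(C)] If $\hat f=D_t(f)$, then $\hat f^*:=f^*+\frac1t(\hat f-f)^{-1}$ is a Christoffel transform of $\hat f$, and $\hat f^*=D_t(f^*)$.
\item[(M)] M\"obius transformations preserve Darboux pairs, their parameters, and real cross ratios.
\end{enumerate}
Equation~\eqref{eq:bianchi} is a rearrangement of the cross ratio condition
\[
(f-f_1)(f_1-f_{12})^{-1}(f_{12}-f_2)(f_2-f)^{-1}=t_2/t_1,
\]
so a M\"obius transformation $\mu$ maps Darboux squares to Darboux squares. The \emph{Goursat transform} of $f$ is $G_\mu(f)=(\mu\circ f^*)^*$.

\begin{proposition}
Let $S=(f,f_1,f_{12},f_2)$ be a Darboux square. Applying \textup{(C)} along its edges gives a well-defined Darboux square $S^*$. Consequently, $S$, $S^*$, $\mu(S^*)$ and $G_\mu(S)=(\mu(S^*))^*$ are Darboux squares of isothermic surfaces with cross ratio $t_2/t_1$, and every face of the four-dimensional cube that they form commutes.
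\end{proposition}

The first assertion is due to Bianchi; compare the algebraic proof in~\cite[Theorem~2.20]{Burstall}.

\begin{proof}
Put $a_i=f_i^*-f^*$ and $b_i=f_i-f$, so that $a_ib_i=b_ia_i=1/t_i$. Let $A=a_1-a_2$ and $B=b_1-b_2$, and let $f_{12}^*$ be the common transform of $f_1^*$ and $f_2^*$. Applied to the two squares, \eqref{eq:bianchi} reads $f_{12}-f=cA^{-1}$ and $f_{12}^*-f^*=cB^{-1}$. Hence
\[
A(f_{12}-f_1)=c-Ab_1=a_2B,\qquad B(f_{12}^*-f_1^*)=c-Ba_1=b_2A,
\]
and so $(f_{12}-f_1)(f_{12}^*-f_1^*)=A^{-1}a_2b_2A=1/t_2$. By symmetry, $(f_{12}-f_2)(f_{12}^*-f_2^*)=1/t_1$. Thus (C) produces $f_{12}^*$ along both edges ending at $f_{12}$, which proves the first assertion.

Now apply (M) to $S^*$, and then the first assertion to $\mu(S^*)$. The faces with two Darboux directions are the four squares. Those with one Darboux direction commute by (C), (M) and their composition, and the remaining ones commute by the definition of $G_\mu$.
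\end{proof}

\section{Examples}\label{sec:examples}
We now apply Theorem~\ref{thm:ends} to explicit seeds. The first example shows that all odd multiplicities greater than $1$ occur.

\begin{example}[Enneper surfaces]
Take $(g,\eta)=(\zeta^k,-d\zeta)$ on $\mathbb C$ with $k\ge1$. Let $g_i$ solve~\eqref{eq:riccati} with $t=t_i$ and $g_i(0)=0$. As solutions of Riccati equations with entire coefficients, these functions are meromorphic on $\mathbb C$. The common transform has a planar end of multiplicity $2k+1$ at the origin. For the classical Enneper surface, $k=1$ and $g_i=\zeta-\tanh(\sqrt{t_i}\,\zeta)/\sqrt{t_i}$, which gives the end of multiplicity~$3$ in~\cite[Example~4.1]{TY}.
\end{example}

\begin{example}[Catenoid]\label{ex:catenoid}
The data $(g,\eta)=(\zeta,-d\zeta/\zeta^2)$ on $\mathbb C^*$ give
\[
f=\Bigl(\frac{\zeta+1/\bar\zeta}{2},\ -\log|\zeta|\Bigr).
\]
Fix distinct integers $\lambda_1,\lambda_2\ge2$ and constants $C_1,C_2\in\mathbb C^*$, and put
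\[
t_i=\frac{\lambda_i^2-1}{4},\qquad
\rho_i=\frac{\lambda_i+1}{\lambda_i-1},\qquad
y_i=C_i\zeta^{\lambda_i},\qquad
g_i=\zeta\,\frac{\rho_i-y_i/\rho_i}{1-y_i}.
\]
These are the transforms of~\cite[Example~4.2]{TY}; see also~\cite{CFT,MRT}. They satisfy the Riccati equation in~\eqref{eq:riccati}, because
\begin{equation}\label{eq:cat}
\frac1{t_i}=\rho_i+\frac1{\rho_i}-2,\qquad
g_i-g=\zeta\,\frac{(\rho_i-1)(\rho_i+y_i)}{\rho_i(1-y_i)},\qquad
\frac{dg_i}{d\zeta}=\frac{(\rho_i+y_i)^2}{\rho_i(1-y_i)^2}.
\end{equation}
\end{example}

\subsection{Global properties in the catenoid case}
We recover the count of~\cite[Proposition~4.9]{TY} without expanding or factoring $g_{12}$.

\begin{proposition}
In Example~\ref{ex:catenoid}, let $N=\gcd(\lambda_1,\lambda_2)$ if the equations
\begin{equation}\label{eq:triple}
C_1\zeta^{\lambda_1}=-\rho_1,\qquad C_2\zeta^{\lambda_2}=-\rho_2
\end{equation}
have a common solution, and let $N=0$ otherwise. Then $f_{12}$ is a complete minimal immersion of $\mathbb C^*\setminus Z$ with total curvature $-4\pi(\lambda_1+\lambda_2+1-N)$. It has two catenoidal ends at $0$ and $\infty$, $N$ planar ends of multiplicity $3$ at the solutions of~\eqref{eq:triple}, and $\lambda_1+\lambda_2-3N$ embedded planar ends.
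\end{proposition}
\begin{proof}
The numerator and denominator of each $g_i$ have no common zero. Hence the points of $Z$, counted with their orders of contact, are the roots of
\[
W=(\rho_1-y_1/\rho_1)(1-y_2)-(\rho_2-y_2/\rho_2)(1-y_1).
\]
Since $\rho_1\ne\rho_2$, this polynomial in $\zeta$ has degree $\lambda_1+\lambda_2$, and $W(0)\ne0$. By Theorem~\ref{thm:ends}, the planar ends have multiplicities $1$ or $3$, with sum $\lambda_1+\lambda_2$. Multiplicity $3$ occurs where $g_1=g_2=g$, which by~\eqref{eq:cat} is condition~\eqref{eq:triple}. If $\alpha$ is one solution, the condition reads $(\zeta/\alpha)^{\lambda_1}=(\zeta/\alpha)^{\lambda_2}=1$. So there are exactly $N$ such points.

We have $g_i\sim\rho_i\zeta$ at $0$ and $g_i\sim\zeta/\rho_i$ at $\infty$, while~\eqref{eq:cat} gives $1+c/(\rho_2-\rho_1)=1/(\rho_1\rho_2)$. Near either puncture, \eqref{eq:chord} and~\eqref{eq:main} therefore yield
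\[
f_{12}=\Bigl(\frac{\zeta+1/\bar\zeta}{2\rho_1\rho_2},\ -\log|\zeta|\Bigr)
+(\text{a harmonic map that is smooth at the puncture}).
\]
These two ends are complete and catenoidal, so the surface is complete. Its total curvature is finite because $g_{12}$ is rational. If $m_j$ are the multiplicities of all the ends, the Jorge--Meeks formula~\cite{JM} in genus zero gives
\[
\int K\,dA=2\pi\Bigl(2-\sum_j(m_j+1)\Bigr)=-4\pi(\lambda_1+\lambda_2+1-N).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bianchi}
L.~Bianchi, \emph{Il teorema di permutabilit\`a per le trasformazioni di Darboux delle superficie isoterme}, Rend. Accad. Lincei \textbf{13} (1904), 359--367.

\bibitem{BP}
A.~I. Bobenko and U.~Pinkall, \emph{Discrete isothermic surfaces}, J. Reine Angew. Math. \textbf{475} (1996), 187--208.

\bibitem{BSu}
A.~I. Bobenko and Yu.~B. Suris, \emph{Discrete Koenigs nets and discrete isothermic surfaces}, Int. Math. Res. Not. (2009), 1976--2012; arXiv:0709.3408.

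\bibitem{Burstall}
F.~E. Burstall, \emph{Isothermic surfaces: conformal geometry, Clifford algebras and integrable systems}, in: Integrable Systems, Geometry, and Topology, AMS/IP Stud. Adv. Math. \textbf{36}, Amer. Math. Soc., 2006, 1--82; arXiv:math/0003096.

\bibitem{BSa}
F.~E. Burstall and S.~D. Santos, \emph{Special isothermic surfaces of type $d$}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 571--591; arXiv:1006.3175.

\bibitem{CPR}
J.~Cho, M.~Pember and W.~Rossman, \emph{Special cases of the discretization principle via permutability}, arXiv:2603.21870 (2026).

\bibitem{CFT}
A.~V. Corro, W.~Ferreira and K.~Tenenblat, \emph{Minimal surfaces obtained by Ribaucour transformations}, Geom. Dedicata \textbf{96} (2003), 117--150.

\bibitem{HJ}
U.~Hertrich-Jeromin, \emph{Introduction to M\"obius Differential Geometry}, London Math. Soc. Lecture Note Ser. \textbf{300}, Cambridge University Press, 2003.

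\bibitem{HH}
U.~Hertrich-Jeromin and A.~Honda, \emph{Minimal Darboux transformations}, Beitr. Algebra Geom. \textbf{58} (2017), 81--91; arXiv:1602.06682.

\bibitem{HP}
U.~Hertrich-Jeromin and F.~Pedit, \emph{Remarks on the Darboux transform of isothermic surfaces}, Doc. Math. \textbf{2} (1997), 313--333.

\bibitem{JM}
L.~P. Jorge and W.~H. Meeks III, \emph{The topology of complete minimal surfaces of finite total Gaussian curvature}, Topology \textbf{22} (1983), 203--221.

\bibitem{MRT}
A.~Mart\'inez, P.~Roitman and K.~Tenenblat, \emph{A connection between flat fronts in hyperbolic space and minimal surfaces in Euclidean space}, Ann. Global Anal. Geom. \textbf{48} (2015), 233--254.

\bibitem{TY}
S.~Takeshita and M.~Yasumoto, \emph{Iterated minimal Darboux transformations}, arXiv:2611.06086 (2026).

\end{thebibliography}

\end{document}
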